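\documentclass[sort&compress,5p]{elsarticle}

\usepackage{hyperref,bm,amsmath,amsfonts,amssymb}

\journal{Physics Letters B}

\begin{document}

\begin{frontmatter}

\title{Nonperturbative limit on the magnetic field generation driven by the parity violating interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equilibrium current of massive fermions, which interact electroweakly with background neutrons, is known to vanish in a uniform magnetic field. In a nonuniform field it does not vanish, and the existing calculations do not decide whether matter can lower its free energy by creating a field of finite amplitude. We study this problem for a static field of arbitrary geometry, helicity, and strength, treating the particle mass and the parity violating potential exactly. We prove that the field dependent part of the regularized one loop thermodynamic potential is bounded by the magnetic energy times an explicit coefficient, which depends neither on the mass nor on the length scale of the field. For electrons in a neutron star core at $T>1.4\thinspace\text{MeV}$, the state without a field is the unique global minimum of the free energy. At lower temperatures, down to $10^{8}\thinspace\text{K}$, the same holds among all fields weaker than $1.6\times10^{16}\thinspace\text{G}$, and among fields of any strength whose root mean square value is at least one percent of the peak value. As a check, we recover the known photon polarization operator. We apply the bound to limit the amplification of a seed field in a compact star.
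\end{abstract}

\end{frontmatter}

Magnetars possess fields $B\gtrsim10^{15}\thinspace\text{G}$, and there is still no agreement on how such fields arise~\cite{Fer15}. One class of proposals relies on the chiral magnetic effect (CME)~\cite{Vil80}, i.e. on a current $\mathbf{J}=\Pi\mathbf{B}$, which makes helical modes with wave numbers $k<|\Pi|$ unstable. It was suggested in Refs.~\cite{BoyRucSha12,DvoSem15a} that the parity violating weak interaction sustains such a current. In the model of Refs.~\cite{DvoSem15a,DvoSem15c}, the axial potential $V_5$ created by neutrons amplifies a seed field in a neutron star (NS), with the energy taken from the thermal motion of matter.

Dvornikov~\cite{Dvo16} solved the Dirac equation in a constant uniform field and showed that the equilibrium current of massive particles is zero to all orders in $V_5$. The absence of the $V_5$ contribution for massless particles was established in Refs.~\cite{KapRedSen17,Dvo18}. Kaplan, Reddy, and Sen~\cite{KapRedSen17} also constructed an effective potential for a single helical mode and concluded that the ground state carries no helical field. They neglected higher derivative terms in the current and assumed the Landau level splitting to be small. The vanishing of the volume averaged current is now understood as a general property of equilibrium~\cite{Yam15,BanLewZub21}.

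The Maxwell equations, however, contain the local current, which is nonzero in a nonuniform field. Its part linear in $\mathbf{B}$ was computed by Hou, Liu, and Ren~\cite{HouLiuRen11} for any wave number, mass, and axial potential. Local equilibrium currents were also found in lattice QCD, to first order in the axial potential and for a particular field profile~\cite{Bra24}. The linear response can test the stability against infinitesimal fields; cf. Ref.~\cite{And20}. It cannot exclude a favorable state with a finite field. Moreover, in a cold magnetar the cyclotron frequency of electrons exceeds the temperature, so that an expansion in $\mathbf{B}$ is not controlled.

Several nonperturbative results for general fields are available at $V_5=0$. They include bounds on the vacuum fermion determinant~\cite{Fry96}, the stability of relativistic matter in magnetic fields~\cite{LieSieSol97}, and the construction of the Pauli-Villars regularized energy~\cite{Gra13} and free energy~\cite{Mor24,BorMor26} of the Dirac field. To our knowledge, none of them determines whether dense parity violating matter prefers $\mathbf{B}=0$.

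In this Letter we address this question without expanding in the field, in its gradients, in $V_5$, or in the mass. First, we reduce the Dirac equation in an arbitrary static field to a two component problem and derive an exact representation of the thermodynamic potential with two explicit powers of $\mathbf{B}$. Estimating it, we obtain our main result, Eqs.~\eqref{eq:main}-\eqref{eq:eps}. Then we check the representation against the polarization operator. Finally, we discuss the consequences for NS and indicate the fields for which the question remains open.

We use the same model as in Ref.~\cite{Dvo16}. A fermion with charge $e$ and mass $m$ interacts with uniform unpolarized neutrons at rest through
\begin{equation}\label{eq:Lint}
  \mathcal{L}_{\mathrm{int}}=-\bar{\psi}\gamma^{0}\left(\bar{V}-V_{5}\gamma^{5}\right)\psi .
\end{equation}
For electrons $V_5=G_{\mathrm{F}}n_n/2\sqrt{2}$, where $G_{\mathrm{F}}$ is the Fermi constant and $n_n$ is the neutron density. The constant $\bar{V}$ is absorbed in the chemical potential $\mu$.

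The field $\mathbf{B}=\nabla\times\mathbf{A}$ is classical, smooth, and periodic with an arbitrarily large period. Its mean value may be nonzero, so the uniform field is included. No constant below depends on the period or on the derivatives of $\mathbf{B}$. Denoting the volume average by $\langle\dots\rangle$, we put
\begin{gather}
  \mathbf{b}=e\mathbf{B},\quad b_{\max}=\max|\mathbf{b}|,\quad \alpha=e^2/4\pi,
  \notag\\
  \rho_{\mathrm{B}}=\langle\mathbf{B}^2\rangle/2,\quad
  \langle\mathbf{b}^2\rangle=8\pi\alpha\rho_{\mathrm{B}} .
\end{gather}

Let $\mathbf{P}=-\mathrm{i}\nabla-e\mathbf{A}$, so that $[P_i,P_j]=\mathrm{i}\varepsilon_{ijl}b_l$. The Dirac Hamiltonian is $\gamma^5(\bm{\Sigma}\cdot\mathbf{P}-V_5)+\gamma^0m$, where $\bm{\Sigma}=\gamma^5\gamma^0\bm{\gamma}$. Its two terms anticommute for any $\mathbf{A}(\mathbf{x})$. Hence the energies are $\pm E_m(\lambda)$,
\begin{equation}\label{eq:levels}
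  E_m(\lambda)=\sqrt{(\lambda-V_5)^2+m^2},
\end{equation}
where $\lambda$ runs over the spectrum of the two component operator
\begin{gather}
  D=\bm{\sigma}\cdot\mathbf{P},\quad D^2=H-U,
  \notag\\
  H=\mathbf{P}^2,\quad U=\bm{\sigma}\cdot\mathbf{b}.
  \label{eq:D}
\end{gather}
In a uniform field, Eq.~\eqref{eq:levels} gives the levels of Refs.~\cite{Dvo16,BalPopStu11}.

For an operator $K$ built of $\mathbf{P}$ and $\mathbf{b}$, we use the trace per unit volume, $\tau(K)=\langle K(\mathbf{x},\mathbf{x})\rangle$. It includes the spin trace if $K$ contains Pauli matrices. This trace is cyclic~\cite{Bel94}. The norm $\|K\|_2=[\tau(K^\dagger K)]^{1/2}=\|K^\dagger\|_2$ obeys
\begin{align}
  |\tau(K_1K_2)|&\le\|K_1\|_2\|K_2\|_2,
  \notag\\
  \|K_1K_2\|_2&\le\|K_1\|\,\|K_2\|_2,
  \label{eq:HS}
\end{align}
where $\|K\|$ is the operator norm.

The thermodynamic potential per unit volume at the temperature $T>0$, with the Dirac sea included, reads
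\begin{gather}
  \Omega=-T\sum_{n=-\infty}^{\infty}\tau\Big(\sum_{j=0}^{3}c_j
  \ln\left[(D-V_5)^2-\zeta_{M_j}^2\right]\Big),
  \notag\\
  \zeta_M^2=(\mu+\mathrm{i}\omega_n)^2-M^2,\quad \mathrm{Im}\,\zeta_M>0,
  \label{eq:Omega}
\end{gather}
where $\omega_n=(2n+1)\pi T$. Here we apply the Pauli-Villars regularization with $c_0=1$, $M_0=m$, and $\sum_jc_jM_j^{2l}=0$ for $l=0,1,2$. The mass $M_1=\Lambda$ is the cutoff of the Fermi theory. We keep it finite and assume that
\begin{equation}\label{eq:Lambda}
  \Lambda>m,\quad\Lambda\ge3|\mu| .
\end{equation}
In the difference $\Delta\Omega=\Omega[\mathbf{B}]-\Omega[0]$ we send $M_{2,3}\to\infty$ at a fixed ratio. Then $c_1\to-1$ and $c_{2,3}=O(M_2^{-2})$. The free energy of the field and the fermions, at given $T$ and $\mu$ and counted from the state with $\mathbf{B}=0$, is
\begin{equation}\label{eq:F}
  F=Z\rho_{\mathrm{B}}+\Delta\Omega,\quad
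  Z=1-\frac{\alpha}{3\pi}\ln\frac{\Lambda^2}{m^2},
\end{equation}
where $Z$ is the usual charge renormalization constant.

Introducing the resolvent $R(z)=(D-z)^{-1}$, we rewrite Eq.~\eqref{eq:Omega} as
\begin{multline}\label{eq:OmegaR}
  \Omega=T\sum_n\tau\Big(\sum_{j=1}^3c_j\int_{\zeta_m}^{\zeta_{M_j}}\mathrm{d}\zeta
  \\
  \times\left[R(V_5+\zeta)-R(V_5-\zeta)\right]\Big),
\end{multline}
where the contours lie in the upper half plane. By the conditions on $c_j$, terms in $R(z)$ which are constant or linear in $z$ drop out of Eq.~\eqref{eq:OmegaR}.

Now we derive the representation of $\tau(R)$. Let $G=(H-z^2)^{-1}$ be the resolvent for a spinless particle in the same field. It follows from Eq.~\eqref{eq:D} that $R=(D+z)G+RUG$ and $R=G(D+z)+GUR$. We substitute the second relation in the first one and take the spin trace. Since $\nabla\cdot\mathbf{b}=0$, the result is
\begin{equation}\label{eq:trR}
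  \mathrm{tr}\,R=2zG+2G(\mathbf{b}\cdot\mathbf{P})G+\mathrm{tr}\,(GURUG).
\end{equation}
According to the remark after Eq.~\eqref{eq:OmegaR}, we may subtract from $G$ and from $G(\mathbf{b}\cdot\mathbf{P})G$ their values at a fixed point $z_0$. This makes their traces finite. We write $\doteq$ for an equality which holds after such a subtraction on both sides.

We shall need two commutators,
\begin{align}
  [x_i,G]&=-2\mathrm{i}GP_iG,
  \notag\\
  \mathbf{C}\equiv[\mathbf{P},G]&=\mathrm{i}G\left(\mathbf{b}\times\mathbf{P}-\mathbf{P}\times\mathbf{b}\right)G .
  \label{eq:comm}
\end{align}
The kernel of $[x_i,K]$ is $(x_i-y_i)K(\mathbf{x},\mathbf{y})$. It vanishes at $\mathbf{x}=\mathbf{y}$ if $K$ is the subtracted $G$ or $P_iG$, whose kernels are at most logarithmically singular. The first choice gives $\tau(b_iGP_iG)\doteq0$. Therefore
\begin{equation}\label{eq:Y}
  \tau\left(G\,b_iP_i\,G\right)\doteq\tau\left(b_iP_iG^2\right)\doteq\tau(b_iC_iG)\equiv Y(z).
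\end{equation}
The second choice gives $3\tau(G)\doteq2\tau(P_iGP_iG)$. Using $HG=1+z^2G$, we find
\begin{align}
  \tau(\mathbf{C}^2)&\doteq2\tau(P_iGP_iG)-2\tau(HG^2)
  \notag\\
  &\doteq\tau(G)-2z^2\tau(G^2).
  \label{eq:virial}
\end{align}
This is a commutator sum rule of the type studied by Harrell and Stubbe~\cite{HarStu97}.

Let $s(z)\doteq\tau(G)$, so that $s'=2z\tau(G^2)$. We fix the additive constant in $s$ by writing Eq.~\eqref{eq:virial} as $s-zs'=\tau(\mathbf{C}^2)$. At $\mathrm{Im}\,z>0$ the solution is $s=s_\infty z+S(z)$, where
\begin{equation}\label{eq:S}
  S(z)=z\int_z^{z+\mathrm{i}\infty}\frac{\mathrm{d}z'}{z'^2}\,\tau\left(\mathbf{C}^2(z')\right).
\end{equation}
The integral converges by Eq.~\eqref{eq:Cbound} below, which also shows that $S'(\mathrm{i}\kappa)\to0$ at $\kappa\to\infty$. In this limit $\tau(G^2)$ has the Weyl asymptotics $1/8\pi\kappa$, which does not depend on the field. Thus $s_\infty=\mathrm{i}/4\pi$ for any field, and $S$ is the whole field dependent part of $s$. In the lower half plane $S(z)=S(-z)$.

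Collecting Eqs.~\eqref{eq:trR}-\eqref{eq:S}, we obtain the field dependent part of $\tau(R)$,
\begin{equation}\label{eq:g}
  g(z)=2zS(z)+2Y(z)+\tau(GURUG),
\end{equation}
and the thermodynamic potential,
\begin{equation}\label{eq:DOmega}
  \Delta\Omega=-T\sum_n\int_{\zeta_m}^{\zeta_\Lambda}\mathrm{d}\zeta\left[g(V_5+\zeta)-g(V_5-\zeta)\right].
\end{equation}
The terms with $j=2,3$ have the same form, with $\Lambda\to M_j$ and the factor $-c_j$. They disappear at $M_{2,3}\to\infty$, since the bound derived below grows only logarithmically with the regulator mass. Eq.~\eqref{eq:g} is exact. Each of its terms has two explicit factors $\mathbf{b}$, and the remaining dependence on the field is in the resolvents.

To estimate the resolvents, we put $z=a\pm\mathrm{i}\kappa$ with $\kappa>0$. For $p\ge0$ one has
\begin{equation}\label{eq:modulus}
  |p^2-z^2|^2=(p^2-|z|^2)^2+4\kappa^2p^2 .
\end{equation}
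Therefore
\begin{equation}\label{eq:norms}
  \|R\|\le\frac1\kappa,\quad\|\mathbf{P}G\|\le\frac1{2\kappa},\quad\|G\|\le\frac1{d(z)} .
\end{equation}
Here $\mathbf{P}G$ maps scalar functions to vector ones, and $d(z)$ is the distance from $z^2$ to the half line $[0,\infty)$. It equals $2|a|\kappa$ at $\kappa\le|a|$ and $|z|^2$ otherwise. Thus $d$ grows with $\kappa$, and $d\ge\kappa\max(2|a|,|z|)$.

The essential step is the following pointwise bound:
\begin{gather}
  (GG^\dagger)(\mathbf{y},\mathbf{y})\le\nu\equiv\frac{\Theta(z)}{8\pi\kappa},
  \notag\\
  \Theta(z)=\min\left\{\frac{|z|}{\kappa},\ 1+\frac{2b_{\max}}{d(z)}\right\}.
  \label{eq:nu}
\end{gather}
It becomes an equality at $\mathbf{B}=0$.

The first entry in $\Theta$ results from the diamagnetic inequality, $e^{-tH}(\mathbf{y},\mathbf{y})\le(4\pi t)^{-3/2}$, which holds in any field~\cite{AvrHerSim78}. Multiplying it by $te^{-t|z|^2}$ and integrating over $t$, we get $(H+|z|^2)^{-2}(\mathbf{y},\mathbf{y})\le1/8\pi|z|$. It remains to notice that $GG^\dagger\le(|z|/\kappa)^2(H+|z|^2)^{-2}$ by Eq.~\eqref{eq:modulus}.

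For the second entry we adapt the Morawetz multiplier method; see Refs.~\cite{PerVeg99,FanVeg09}. We write $\mathbf{x}=\mathbf{y}+r\mathbf{n}$ with $|\mathbf{n}|=1$ and choose the gauge $\mathbf{n}\cdot\mathbf{A}=0$, in which $\partial_r(re\mathbf{A})=r\,\mathbf{b}\times\mathbf{n}$. Let $u$ be smooth with compact support, $v=ru$, and let $\mathbf{P}_\perp$ be the tangential part of $\mathbf{P}$. Then $rHu=-\partial_r^2v+\mathbf{P}_\perp^2v$ and $[\partial_r,\mathbf{P}_\perp]=-\mathbf{P}_\perp/r-\mathbf{b}\times\mathbf{n}$. For real $w$, consider the integral over the unit sphere,
\begin{equation}
  I(r)=\oint\mathrm{d}\mathbf{n}\left(|\partial_rv|^2+w|v|^2-|\mathbf{P}_\perp v|^2\right).
\end{equation}
One has $I(0)=4\pi|u(\mathbf{y})|^2$, $I(\infty)=0$, and
\begin{multline}
  I'(r)=2\,\mathrm{Re}\oint\mathrm{d}\mathbf{n}\Big[-(\partial_rv)^*\,r(H-w)u
  \\
  +\frac1r|\mathbf{P}_\perp v|^2+(\mathbf{P}_\perp v)^*\cdot(\mathbf{b}\times\mathbf{n})\,v\Big].
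\end{multline}
We integrate over $r$, drop the nonnegative second term, and apply the Schwarz inequality to the other two. Since $\int\mathrm{d}r\oint\mathrm{d}\mathbf{n}\,|\partial_rv|^2=\|\partial_ru\|^2\le\|\mathbf{P}u\|^2$, we get
\begin{equation}\label{eq:Morawetz}
  2\pi|u(\mathbf{y})|^2\le\|\mathbf{P}u\|\left(\|(H-w)u\|+b_{\max}\|u\|\right),
\end{equation}
where the norms are those of $L^2(\mathbb{R}^3)$. Eq.~\eqref{eq:Morawetz} is gauge invariant. It extends by continuity to the whole domain of $H$, because $H$ is essentially self-adjoint on smooth functions with compact support~\cite{LeiSim81}.

Let us take $w=|z|^2$ and $u=Gf$ with $\|f\|=1$. Eq.~\eqref{eq:modulus} gives $\|(H-w)u\|^2+4\kappa^2\|\mathbf{P}u\|^2=1$, whence $\|\mathbf{P}u\|\,\|(H-w)u\|\le1/4\kappa$. By Eq.~\eqref{eq:norms}, $\|\mathbf{P}u\|\,\|u\|\le1/2\kappa d$. Thus $|u(\mathbf{y})|^2\le(1+2b_{\max}/d)/8\pi\kappa$. The supremum of the left hand side over $f$ is $(GG^\dagger)(\mathbf{y},\mathbf{y})$. This completes the proof of Eq.~\eqref{eq:nu}.

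Now we can estimate $g$. Since $G$ commutes with $G^\dagger$, Eq.~\eqref{eq:nu} gives $\|Gh\|_2^2=\|hG\|_2^2\le\nu\langle h^2\rangle$ for any real periodic function $h$. In particular, $\sum_{il}\|G\varepsilon_{ijl}b_j\|_2^2\le2\nu\langle\mathbf{b}^2\rangle$. We apply Eqs.~\eqref{eq:HS} and~\eqref{eq:norms} to each of the two terms of $\mathbf{C}$ in Eq.~\eqref{eq:comm} and find
\begin{equation}\label{eq:Cbound}
  |\tau(\mathbf{C}^2)|\le\sum_i\|C_i\|_2^2\le\frac{2\nu\langle\mathbf{b}^2\rangle}{\kappa^2}.
\end{equation}
On the contour in Eq.~\eqref{eq:S} one has $|z'|\ge|z|$ and $\Theta(z')\le\Theta(z)$. Hence, with $X=\nu\langle\mathbf{b}^2\rangle/\kappa=\alpha\rho_{\mathrm{B}}\Theta/\kappa^2$,
\begin{gather}
  |zS|\le X,\quad|Y|\le\sum_i\|Gb_i\|_2\|C_i\|_2\le\sqrt2X,
  \notag\\
  |\tau(GURUG)|\le\|GU\|_2\|R\|\,\|UG\|_2\le2X .
\end{gather}
The function $Y$ is even in $z$ and cancels in $g(z)-g(-z)$. Using $4+2\sqrt2<7$, we arrive at
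\begin{equation}\label{eq:gbound}
  |g(z)|\le\frac{7\alpha\Theta}{\kappa^2}\rho_{\mathrm{B}},\quad
  |g(z)-g(-z)|\le\frac{8\alpha\Theta}{\kappa^2}\rho_{\mathrm{B}} .
\end{equation}

It remains to sum over the frequencies. We write $\zeta_M=a_M+\mathrm{i}\kappa_M$. Then $a_M\kappa_M=\mu\omega_n$ and $\kappa_M^2-\mu^2\omega_n^2/\kappa_M^2=\omega_n^2-\mu^2+M^2$. The left hand side of the last relation increases with $\kappa_M$. Therefore $\kappa_M$ increases with $M$, and
\begin{gather}
  \kappa_M\ge|\omega_n|,\quad|a_M|\le|\mu|,
  \notag\\
  \omega_n^2+M^2-\mu^2\le\kappa_M^2\le\omega_n^2+M^2 .
  \label{eq:kappa}
\end{gather}
We shall also use $T\sum_n\omega_n^{-2}=1/4T$ and $T\sum_n(\omega_n^2+M^2)^{-1}\le1/2M$. The field strength enters through the energy
\begin{equation}\label{eq:Q}
  Q=\min\left\{|\mu|,\ b_{\max}/|\mu|\right\},
\end{equation}
with $Q=0$ at $\mu=0$. It is the largest cyclotron frequency at the Fermi surface, cut off at $|\mu|$.

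First, let $V_5=0$. We lead the contour in Eq.~\eqref{eq:DOmega} vertically from $\zeta_m$ to $a_m+\mathrm{i}\kappa_\Lambda$ and then horizontally to $\zeta_\Lambda$. On the vertical part, the inequalities $|z|\le\kappa+|a_m|$ and $d\ge2|a_m|\kappa$ give $\Theta\le1+Q\kappa_m/(|\omega_n|\kappa)$. Therefore
\begin{equation}\label{eq:vert}
  \int_{\kappa_m}^{\kappa_\Lambda}\frac{\Theta\,\mathrm{d}\kappa}{\kappa^2}\le
  \bigg[\frac1{|\omega_n|}-\frac1{\sqrt{\omega_n^2+\Lambda^2}}\bigg]+\frac{Q}{2\omega_n^2}.
\end{equation}
The expression in the brackets decreases with $|\omega_n|$. We separate the two terms with $|\omega_n|=\pi T$ and bound the others by the integral over $|\omega|>\pi T$. Thus $T\sum_n$ of Eq.~\eqref{eq:vert} does not exceed
\begin{equation}\label{eq:vertsum}
  \frac1\pi\left[2+\ln\left(1+\frac{\Lambda}{2\pi T}\right)\right]+\frac{Q}{8T}.
\end{equation}
The horizontal part is not longer than $|\mu|$. On it, $\kappa^2\ge\omega_n^2+8\Lambda^2/9$ and $\Theta\le\sqrt{9/8}$ by Eqs.~\eqref{eq:Lambda} and~\eqref{eq:kappa}. It adds at most $9|\mu|/16\Lambda<1/\pi$ to Eq.~\eqref{eq:vertsum}. According to Eq.~\eqref{eq:gbound}, the total multiplied by $8\alpha\rho_{\mathrm{B}}$ bounds $|\Delta\Omega|$ at $V_5=0$.

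Next, we switch on the parity violating potential. After the differentiation of Eq.~\eqref{eq:DOmega} over $V_5$, the integrand becomes a total derivative in $\zeta$. Hence
\begin{equation}\label{eq:dV}
  \frac{\partial\Delta\Omega}{\partial V_5}=-T\sum_n\Big[g(V_5+\zeta)+g(V_5-\zeta)\Big]_{\zeta_m}^{\zeta_\Lambda}.
\end{equation}
Let $\xi=1+|V_5|/\pi T$. At each of the four points $z=V_5\pm\zeta$ one has $|z|,|\zeta|\ge\kappa\ge\pi T$, and so $|\zeta|/\xi\le|z|\le\xi|\zeta|$. It follows that $|z|/\kappa\le\xi(1+|\mu|/\pi T)$ and $d\ge\kappa|z|\ge\pi T|\mu|/\xi$. Thus $\Theta\le\xi(1+2Q/\pi T)$. By Eq.~\eqref{eq:gbound}, the modulus of Eq.~\eqref{eq:dV} is at most $7\alpha\rho_{\mathrm{B}}\xi(1+2Q/\pi T)/T$. This bound increases with $|V_5|$ and can be integrated from zero to the given $V_5$.

We have obtained our main result. For every smooth periodic field, every $T>0$, and all $m\ge0$, $\mu$, and $V_5$ subject to Eq.~\eqref{eq:Lambda},
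\begin{equation}\label{eq:main}
  \left|\Delta\Omega_{V_5=0}\right|\le\eta\rho_{\mathrm{B}},\quad
  \left|\Delta\Omega-\Delta\Omega_{V_5=0}\right|\le\epsilon\rho_{\mathrm{B}},
\end{equation}
where
\begin{align}
  \eta&=\frac{8\alpha}{\pi}\left[3+\ln\left(1+\frac{\Lambda}{2\pi T}\right)\right]+\frac{\alpha Q}{T},
  \label{eq:eta}\\
  \epsilon&=\frac{7\alpha|V_5|}{T}\left(1+\frac{|V_5|}{\pi T}\right)\left(1+\frac{2Q}{\pi T}\right).
  \label{eq:eps}
\end{align}
The free energy in Eq.~\eqref{eq:F} then satisfies
\begin{equation}\label{eq:Fbound}
  (Z-\eta-\epsilon)\rho_{\mathrm{B}}\le F\le(Z+\eta+\epsilon)\rho_{\mathrm{B}} .
\end{equation}
If $\eta+\epsilon<Z$, the field costs free energy, whatever its shape and helicity are. Since $Q\le|\mu|$, setting $Q=|\mu|$ gives coefficients which are valid for fields of unlimited strength.

The meaning of Eq.~\eqref{eq:main} is as follows. The CME instability is caused by a term $\propto\langle\mathbf{A}\cdot\mathbf{B}\rangle$ in the free energy. However small its coefficient is, this term overcomes $\rho_{\mathrm{B}}$ at a sufficiently large length scale. Eq.~\eqref{eq:main} shows that nothing with this behavior appears at any amplitude of the field. Nonlinear effects can enhance our estimate only by concentrating the states near the Fermi level, as Landau levels or magnetic traps do. This concentration is limited by Eq.~\eqref{eq:nu}.

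For a strong field in cold matter, the term $\alpha Q/T$ becomes large. In this case one can compare the system with a hotter one. The temperature dependent part of $\Omega$ is $-\tau[\varphi_m(D)-\varphi_\Lambda(D)]$, where
\begin{equation}
  \varphi_M(\lambda)=T\sum_\pm\ln\left(1+e^{-|E_M(\lambda)\pm\mu|/T}\right).
\end{equation}
Each term of $\varphi_M$, and of the entropy $\partial_T\varphi_M$, decreases with $|E_M\pm\mu|$. Eq.~\eqref{eq:Lambda} implies that $|E_m\pm\mu|\le|E_\Lambda\pm\mu|$. Hence $\varphi_m-\varphi_\Lambda$ is nonnegative and increases with $T$. For $T'>T$ we obtain
\begin{gather}
  \Delta\Omega(T)\ge\Delta\Omega(T')-\Phi,
  \notag\\
  \Phi=\frac1{\pi^2}\int_0^\infty\mathrm{d}q\,(q^2+V_5^2)\,\varphi_m(V_5+q)\big|_{T'},
  \label{eq:compare}
\end{gather}
where $\Phi$ is $\tau[\varphi_m(D)]$ at the temperature $T'$ and $\mathbf{B}=0$. We use $q^2\mathrm{d}q\le E_m^2\mathrm{d}E_m$ in the first term and $|E_m\pm\mu|\ge\max(0,q-|\mu|)$ in the second one. It gives
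\begin{equation}
  \Phi\le\frac{\mu^2T'^2}{6}+\frac{7\pi^2T'^4}{180}+\frac{2V_5^2T'}{\pi^2}\left(|\mu|+T'\right).
\end{equation}
If $4\alpha Q>T$, we choose $T'=4\alpha Q<0.03|\mu|$. Then $\Phi\le\mu^2T'^2/5$ provided that $|V_5|\le T'$. Otherwise we keep $T'=T$. In both cases
\begin{gather}
  F\ge(Z-\eta-\epsilon)\big|_{T'}\,\rho_{\mathrm{B}}-\frac{16}{5}\alpha^2\mu^2Q^2,
  \notag\\
  T'=\max(T,4\alpha Q)\ge|V_5| .
  \label{eq:cold}
\end{gather}
The last term in Eq.~\eqref{eq:eta} is now at most $1/4$.

We can check the representation in Eq.~\eqref{eq:g} using the photon polarization operator. In a weak uniform field, at $z=\mathrm{i}\kappa$, one finds $Y=0$, $S=-b^2/96\pi\kappa^3$, and $\tau(GURUG)=zb^2/16\pi\kappa^3$. Thus $g=zb^2/24\pi\kappa^3$. In vacuum, Eq.~\eqref{eq:DOmega} then gives $\Delta\Omega=(1-Z)\rho_{\mathrm{B}}$, as required by the charge renormalization.

To check the parity odd part, we take a weak helical field, $\nabla\times\mathbf{B}=k\mathbf{B}$, for which a current $\mathbf{J}=\Pi\mathbf{B}$ corresponds to the term $-\Pi\rho_{\mathrm{B}}/k$ in $\Delta\Omega$. In the second order in $\mathbf{b}$, all the resolvents in Eq.~\eqref{eq:g} are free. We combine the denominators of $G(\mathbf{p}+\mathbf{k})G^2(\mathbf{p})$ with the Feynman parameter $x$. The parts of $2Y$ and $\tau(GURUG)$ which are odd in $k$ have the weights $(1-x)(2x-1)$ and $(1-x)^2$, respectively. At $\mathrm{Im}\,z>0$ their sum is
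\begin{gather}
  \frac{k\langle\mathbf{b}^2\rangle}{8\pi}\int_0^1\frac{x(1-x)\,\mathrm{d}x}{[x(1-x)k^2-z^2]^{3/2}}
  =\frac{\mathrm{i}\alpha\rho_{\mathrm{B}}}{k}L'(z),
  \notag\\
  L(z)=\frac zk\ln\frac{2z+k}{2z-k} .
\end{gather}
The integral on the left is even in $z$. Substituting it in Eq.~\eqref{eq:DOmega}, we get at $\Lambda\to\infty$
\begin{align}
  \Pi(k)&=-\mathrm{i}\alpha T\sum_n\left[L(\zeta_m+V_5)-L(\zeta_m-V_5)\right]
  \notag\\
  &=\frac\alpha\pi\int_{-\infty}^{\infty}\mathrm{d}\lambda
  \left[\frac\lambda k\ln\left|\frac{2\lambda+k}{2\lambda-k}\right|-1\right]\frac{\lambda-V_5}{E_m}
  \notag\\
  &\quad\times\left[n_{\mathrm{F}}(E_m-\mu)-n_{\mathrm{F}}(-E_m-\mu)\right],
  \label{eq:Pi}
\end{align}
where $n_{\mathrm{F}}(E)=[\exp(E/T)+1]^{-1}$. The second form follows from the dispersion relation for $L-1$. It is the static form factor in Eqs.~(3.10) and~(3.11) of Ref.~\cite{HouLiuRen11}. At $k\to0$ it vanishes, in agreement with Ref.~\cite{Dvo16}. Applying Eq.~\eqref{eq:main} to the two helicities, we also see that $|\Pi(k)|\le\epsilon|k|$ for all $k$, with $\epsilon$ taken at $Q=0$.

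To summarize, we have bounded the response of massive fermions in parity violating matter to a general static magnetic field. The result of Ref.~\cite{Dvo16} concerns a uniform field, that of Ref.~\cite{HouLiuRen11} an infinitesimal field, and that of Ref.~\cite{KapRedSen17} a single slowly varying mode. The new results are Eqs.~\eqref{eq:main}-\eqref{eq:Fbound} and~\eqref{eq:cold}, which are free of these restrictions and have explicit constants. Eq.~\eqref{eq:Pi} serves only as a check.

Let us apply the bounds to electrons in the NS core, treating protons as a neutralizing background. We take $\mu=125\thinspace\text{MeV}$ and $V_5=6\thinspace\text{eV}$, which corresponds to $n_n\approx1.8\times10^{38}\thinspace\text{cm}^{-3}$. We set $\Lambda=80\thinspace\text{GeV}$, the $W$-boson mass. A lower cutoff would improve the estimates. Then $Z=0.981$, and for $T\ge10^8\thinspace\text{K}$
\begin{equation}
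  \eta\le0.32+\frac{\alpha Q}{T},\quad
  \epsilon\le3.6\times10^{-5}\left(1+\frac{2Q}{\pi T}\right).
\end{equation}
Thus $\eta+\epsilon<Z$ if $Q\le90\,T$. The coefficient of $\rho_{\mathrm{B}}$ in Eq.~\eqref{eq:cold} exceeds $0.41$, and $\mu^2Q^2=\min(b_{\max}^2,\mu^4)$. Denote the peak and the root mean square fields by $B_{\max}$ and $B_{\mathrm{rms}}$. We conclude that a nonzero field has $F>0$ if any one of the following conditions is met:
\begin{align}
  &T\ge1.4\thinspace\text{MeV},
  \notag\\
  &B_{\max}\le1.6\times10^{16}\thinspace\text{G}\times\left(T/10^8\thinspace\text{K}\right),
  \notag\\
  &B_{\mathrm{rms}}\ge10^{-2}B_{\max},
  \notag\\
  &B_{\mathrm{rms}}\ge2.4\times10^{16}\thinspace\text{G}.
  \label{eq:conditions}
\end{align}
In the first case, which is that of a hot newborn star, $\mathbf{B}=0$ is the unique global minimum of $F$. The effect of $V_5$ itself is small in a wider range. At $T\ge10^9\thinspace\text{K}$, Eq.~\eqref{eq:eps} gives $\epsilon<4\times10^{-3}$ for any field. For several fermion species, the quantities $\eta$, $\epsilon$, and $1-Z$ in Eq.~\eqref{eq:Fbound} are additive. If protons are included as Dirac particles, as in Ref.~\cite{Dvo16}, the number in the second condition becomes $7\times10^{15}\thinspace\text{G}$.

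The static bound also restricts the evolution of a seed field. Consider the quantity $\mathcal{F}=\mathcal{E}-T\mathcal{S}-\mu\mathcal{N}$, where $\mathcal{E}$, $\mathcal{S}$, and $\mathcal{N}$ are the mean densities of the energy, the entropy, and the fermion number, counted from the equilibrium state with $\mathbf{B}=0$. By the second law of thermodynamics, $\mathcal{F}$ does not increase if the system is isolated or is in contact with a reservoir at the same $T$ and $\mu$. In a given magnetic field, the fermion part of $\mathcal{F}$ is minimal in equilibrium, and an electric field only adds energy. Hence $\mathcal{F}\ge F$ at any moment. We write the initial value as $\mathcal{F}=F+\delta$, where $\delta$ is the free energy stored in electric fields, flows, transport currents, a chiral imbalance, or any other departure from equilibrium. Eq.~\eqref{eq:Fbound} gives
\begin{equation}\label{eq:growth}
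  \rho_{\mathrm{B}}(t)\le\frac{(Z+\eta+\epsilon)_{t=0}\,\rho_{\mathrm{B}}(0)+\delta}{(Z-\eta-\epsilon)_t},
\end{equation}
whenever the denominator is positive.

For the electron parameters above, a seed field of $10^{12}\thinspace\text{G}$, and any later field with $B_{\max}\le10^{16}\thinspace\text{G}$, Eq.~\eqref{eq:growth} reads $\rho_{\mathrm{B}}(t)\le5.1\rho_{\mathrm{B}}(0)+3.9\,\delta$. This limit does not involve the conductivity or the helicity flip rate. Reaching $B_{\mathrm{rms}}\sim10^{15}\thinspace\text{G}$ requires $\rho_{\mathrm{B}}$ to grow by six orders of magnitude. Such a growth must be paid for by $\delta$, and it cannot be supplied by a constant $V_5$ together with the heat of equilibrium matter. Since Eqs.~\eqref{eq:eta} and~\eqref{eq:eps} do not contain $m$, the restoration of the chiral symmetry, considered in Ref.~\cite{Dvo16} as a way to save the mechanism, does not weaken Eq.~\eqref{eq:main}. Scenarios with a prepared or an externally pumped imbalance~\cite{Hon26,HarSen26,SkoBel26} have a source of free energy and are not excluded.

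Finally, we state what is not proved. At $10^8\thinspace\text{K}\le T<1.4\thinspace\text{MeV}$, our estimates do not fix the sign of $F$ for a field which violates all the conditions in Eq.~\eqref{eq:conditions}. Such a field has peaks above $1.6\times10^{16}\thinspace\text{G}$ which exceed its root mean square value by more than a hundred times. The cutoff in Eq.~\eqref{eq:eta} has to be finite, whereas Eq.~\eqref{eq:eps} is uniform in $\Lambda$. As in Ref.~\cite{Dvo16}, we have worked with one fermion loop in a classical field and a uniform neutron background. Anomalous magnetic moments, pairing, and the motion or polarization of neutrons are outside this model.

\end{document}
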